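\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{On the Gauss--Green formula for $p$-energies on generalized Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every generalized Sierpi\'nski carpet, in every dimension and for every $p\in(1,+\infty)$, we prove that a continuous finite energy function whose $p$-Laplacian is a measure has a normal derivative on the boundary of each cell. This derivative is a finite signed measure, and it satisfies the Gauss--Green formula and the matching condition. On planar carpets we also prove that $p$-harmonic functions have bounded variation along the sides of cells and have H\"older continuous conjugates. The conjugate pair maps the energy measure to Lebesgue measure, counted with a winding number.
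\end{abstract}

\section{Introduction}

Calculus on the Sierpi\'nski gasket and other finitely ramified fractals rests on three facts, see \cite{Kig01}. A function in the domain of the Laplacian has normal derivatives on the boundary of each cell. The Gauss--Green formula holds on each cell. Solutions on adjacent cells glue together exactly when their values and normal derivatives match.

On the Sierpi\'nski carpet and the Menger sponge, the boundary of a cell is an infinite set. The flux of a harmonic function out of a cell is then, a priori, only a continuous functional on a trace space, which for $p=2$ is of Besov type \cite{HK06}. Finiteness of the energy gives no bound on its total variation. Normal derivatives on the standard carpet were investigated numerically, for $p=2$, in \cite{BKS13}.

The question now makes sense for every $p$. Self-similar $p$-energies were constructed on the standard carpet in \cite{MS25}, and on all generalized Sierpi\'nski carpets in \cite{Mur26}, following the case $p=2$ in \cite{BB99}. On the standard carpet the energy is unique \cite{Yan26a}, and it falls in the second alternative $\beta_p>p$ of the dichotomy of $p$-walk dimensions \cite{Yan25,Yan26b}. The first alternative $\beta_p=p$ comes with a Lipschitz calculus for the underlying metric. The second does not, and so offers no gradient from which to read off a normal derivative.

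We prove that the three facts above hold on all generalized Sierpi\'nski carpets and for all $p$, with finite measures as normal derivatives, see Theorem \ref{thm_GG}. On planar carpets the tangential derivative of a $p$-harmonic function is a finite measure as well, and the two measures together determine the energy through an area formula, see Theorem \ref{thm_plane}.

Conjugate functions have recently been studied on the standard carpet at the single exponent given by its conformal dimension \cite{Conj26}. They are used in \cite{WWZ26} to show that this dimension is not attained, see also \cite{Non26}. For that carpet and that exponent, Theorem \ref{thm_plane} may overlap with these papers, and we claim no priority there. We have not been able to settle the attainment problem for the Menger sponge, and nothing below does so.

The idea of the proof is as follows. For $p=2$, inside a face shared by two cells, one can subtract from $u$ its mirror image. The difference is harmonic and vanishes on the face, so Kato's inequality \cite{Kat72,BP08} applies to it. For $p\ne2$ the difference is not $p$-harmonic. Moreover, near the edges of a face the carpet need not be symmetric at all.

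Instead we fold all cells around a vertex onto one cell, using the folding maps of \cite{BB99,BBKT10}. The folded copies of $u$ form a multivalued function, whose sheets we arrange in decreasing order, as in \cite{Alm00}. Monotonicity of the $p$-Laplacian gives a one-sided bound for the total flux of the $k$ highest sheets, for each $k$. Hence each ordered sheet has a measure as its $p$-Laplacian. A second Kato-type argument transfers this to each original sheet, see Theorem \ref{thm_Kato}.

The letters $C,c$ denote positive constants which may change from line to line, except where $c$ is introduced as a level of a function. We write $p'=p/(p-1)$ and $t_+=\max\{t,0\}$. The total variation of a signed measure $\mu$ is $\|\mu\|$. Distances in $\mathbb{R}^d$ are taken in the maximum norm $|\cdot|$.

\section{Statement of main results}

Fix $p\in(1,+\infty)$. Let $X$ be a compact metric measure space and let $(\E,\F)$ be a $p$-energy on $X$ in the sense of \cite[Section 2]{Yan25}. Thus $\E^{1/p}$ is a closed, Markovian, regular and strongly local seminorm which satisfies $p$-Clarkson's inequality, and the bounded functions in $\F$ form an algebra. Let $\Co=\F\cap C(X)$. For $U$ open, let $\Co_c(U)$ consist of the functions in $\Co$ with compact support in $U$.

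Let $\Gamma$ be the energy measure \cite{Sas25}, and let
$$\Gamma(f;g)=\frac1p\frac{\mathrm{d}}{\mathrm{d}t}\Gamma(f+tg)\Big|_{t=0},\qquad \E(f;g)=\Gamma(f;g)(X).$$
We use the following rules for functions in $\Co$, see \cite{Sas25,KS24} and the summary in \cite[Section 2]{Yan26b}.
\begin{enumerate}[label=($\Gamma$\arabic*)]
\item\label{G1} The signed measure $\Gamma(f;g)$ is linear in $g$, $\Gamma(f;f)=\Gamma(f)$, and
$$|\Gamma(f;g)|(A)\le\Gamma(f)(A)^{1/p'}\Gamma(g)(A)^{1/p}.$$
\item\label{G2} If $f$ is constant on a Borel set $A$, then $\Gamma(f)(A)=0$. Hence $\Gamma(f;g)|_A$ depends only on $f|_A$ and $g|_A$.
\item\label{G3} We have $\Gamma(f;gh)=g\Gamma(f;h)+h\Gamma(f;g)$. For piecewise $C^1$ functions $\varphi,\psi$, we have
$$\Gamma(\varphi(f);\psi(g))=\mathrm{sgn}(\varphi'(f))|\varphi'(f)|^{p-1}\psi'(g)\Gamma(f;g).$$
\end{enumerate}
Let $\Omega$ be open, $u\in\Co$, and let $\mu$ be a finite signed measure on $\Omega$. We say that $-\Delta_pu=\mu$ in $\Omega$ if $\E(u;\phi)=\int\phi\dd\mu$ for all $\phi\in\Co_c(\Omega)$. If $\mu=0$, we say that $u$ is harmonic in $\Omega$.

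Let $d\ge2$, $L\ge3$ and $S\subseteq\{0,\dots,L-1\}^d$. Let $F_s(x)=(x+s)/L$ for $s\in S$, and let $K$ be the attractor of these maps. We call $K$ a \emph{generalized Sierpi\'nski carpet} if the following hold, see \cite[Definition 1.1]{Mur26}.
\begin{itemize}
\item The set $\bigcup_sF_s([0,1]^d)$ is connected, is invariant under all isometries of the cube, and contains $[0,1]\times\{0\}^{d-1}$.
\item (Non-diagonality) Any $s,t\in S$ with $|s-t|=1$ are joined in $S$ by a nearest neighbor path of length $\sum_i|s_i-t_i|$.
\end{itemize}
For a word $w\in S^n$, let $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $K_w=F_w(K)$, $Q_w=F_w([0,1]^d)$, and
$$\partial K_w=K_w\cap\bigcup_{v\in S^n\setminus\{w\}}K_v,\qquad K_w^*=\{x\in K:\mathrm{dist}(x,Q_w)<L^{-n}\}.$$

By \cite[Theorems 4.2, 4.7--4.9 and Proposition 2.4]{Mur26}, there are a $p$-energy on $K$, with respect to the normalized Hausdorff measure $m$, and a number $\rho>0$ with the following properties. We fix such an energy.
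\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\Co$ and $\E$ are invariant under the isometries of the cube. A function $f\in C(K)$ belongs to $\Co$ if and only if all $f\circ F_s$ do, and then $\E(f)=\rho\sum_s\E(f\circ F_s)$.
\item\label{E2} Define $\beta_p$ by $L^{\beta_p}=\rho\,\#S$. There are $C,A\ge1$ such that $\int_B|f-f_B|^p\dd m\le Cr^{\beta_p}\Gamma(f)(AB)$ for all $f\in\F$ and all balls $B$ of radius $r$, where $f_B$ is the mean value.
\item\label{E3} Let $G_k$ be the graph of level $k$ cells, two cells being adjacent if they share a face. If $g$ is a function on $G_k$ which equals $0$ along one face of the cube and $1$ along the opposite face, then $\sum_{v\sim v'}|g(v)-g(v')|^p\ge c\rho^{-k}$.
\end{enumerate}
For $w\in S^n$, write
$$\E_w(u;\phi)=\rho^n\E(u\circ F_w;\phi\circ F_w),\qquad\Gamma_w(u)=\rho^n(F_w)_*\Gamma(u\circ F_w),$$
$$e_w(u)=\Big(\sum_{v\in S^n,\ K_v\cap K_w\ne\emptyset}\E(u\circ F_v)\Big)^{1/p}.$$

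Our main result is the following.

\begin{theorem}\label{thm_GG}
Let $K$ be a generalized Sierpi\'nski carpet, $\Omega\subseteq K$ open, and $u\in\Co$ with $-\Delta_pu=\mu$ in $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item (Gauss--Green formula) For each $w\in S^n$ with $K_w^*\subseteq\Omega$, there is a unique finite signed measure $\partial_wu$ on $\partial K_w$ such that
$$\E_w(u;\phi)=\int_{K_w\setminus\partial K_w}\phi\dd\mu+\int_{\partial K_w}\phi\dd\partial_wu\quad\text{for all }\phi\in\Co.$$
With $C$ independent of $u,n,w$, we have
\begin{equation}\label{eq_TV}
\|\partial_wu\|\le C\big(|\mu|(K_w^*)+\rho^ne_w(u)^{p-1}\big).
\end{equation}
\item (Matching condition) Let $A\subseteq\bigcup_{w\in S^n}\partial K_w$ be a Borel set such that $K_w^*\subseteq\Omega$ for each level $n$ cell $K_w$ meeting $A$. Then $\sum_w\partial_wu(A)=\mu(A)$, the sum being over these cells.
\end{enumerate}
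\end{theorem}

In particular, the domain of the measure valued $p$-Laplacian is self-similar.

\begin{corollary}
Let $\mathcal D$ be the set of $u\in\Co$ for which $\Delta_pu$ is a finite signed measure on $K$. A function $u\in C(K)$ belongs to $\mathcal D$ if and only if $u\circ F_s\in\mathcal D$ for all $s\in S$.
\end{corollary}

\begin{proof}
The ``if'' part follows from \ref{E1}. The ``only if'' part is the estimate (\ref{eq_cell}), by which we prove Theorem \ref{thm_GG}.
\end{proof}

In the plane much more is true.

\begin{theorem}\label{thm_plane}
Let $d=2$, and let $u\in\Co$ be harmonic in $K_w^*$.
\begin{enumerate}[label=(\roman*)]
\item The function $u$ has bounded variation on $\partial Q_w$.
\item There is a H\"older continuous function $u^*$ on $Q_w$, constant on every deleted square, such that $\mathrm{d}u^*=\partial_vu$ on the counterclockwise oriented boundary $\partial Q_v$ of every cell $K_v\subseteq K_w$.
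\item The map $\Pi=(u,u^*)$ sends $\partial Q_w$ to a closed rectifiable curve, and
$$\Pi_*\Gamma_w(u)=\mathrm{wind}(\Pi|_{\partial Q_w},y)\dd y\quad\text{on }\mathbb{R}^2.$$
In particular, the energy of $u$ in $K_w$ is the area $\oint_{\partial Q_w}u\dd u^*$ enclosed by this curve.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) is a non-linear and infinitely ramified counterpart of the rectangle tilings attached to planar electrical networks in \cite{BSST40}. On the Sierpi\'nski gasket with $p=2$, the analog of (i) follows from the piecewise monotonicity of harmonic functions along edges \cite{DSV99}.
\end{remark}

The key ingredient is a Kato inequality for multivalued functions. It holds for any $p$-energy on a compact space $X$.

\begin{theorem}\label{thm_Kato}
Let $U\subseteq X$ be open, $u_1,\dots,u_N\in\Co$ and $\Lambda\ge0$. Assume that
\begin{equation}\label{eq_hyp}
\Big|\sum_{i=1}^N\E(u_i;\phi_i)\Big|\le\Lambda\max_i\|\phi_i\|_\infty
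\end{equation}
whenever $\phi_1,\dots,\phi_N\in\Co_c(U)$ satisfy $\phi_i=\phi_j$ on $\{u_i=u_j\}$ for all $i,j$. Let $Z\subseteq U$ be compact. Then for each $i$ and each $g\in\Co$ supported in $Z$,
$$|\E(u_i;g)|\le C\Big(\Lambda+\sum_{j=1}^N\E(u_j)^{1/p'}\Big)\|g\|_\infty,$$
where $C$ depends only on $N,Z,U$ and the energy.
\end{theorem}

Section \ref{sec_Kato} contains the proof of Theorem \ref{thm_Kato}, Section \ref{sec_GG} that of Theorem \ref{thm_GG}, and Section \ref{sec_plane} that of Theorem \ref{thm_plane}. Properties \ref{E2} and \ref{E3} are used only in Section \ref{sec_plane}.

\section{Proof of Theorem \ref{thm_Kato}}\label{sec_Kato}

For $f,g\in\Co$, let $D(f,g)=\Gamma(f;f-g)-\Gamma(g;f-g)$.

\begin{lemma}\label{lem_calc}
\hfill
\begin{enumerate}[label=(\alph*)]
\item $D(f,g)$ is a non-negative measure. If $D(f,g)(A)=0$, then $\Gamma(f-g)(A)=0$.
\item Let $\Psi\in C^\infty(\mathbb{R}^N)$ and $\mathbf g=(g_1,\dots,g_N)\in\Co^N$. Then $\Psi(\mathbf g)\in\Co$, and
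$$\Gamma(f;\Psi(\mathbf g))=\sum_j\partial_j\Psi(\mathbf g)\Gamma(f;g_j).$$
\item Let $T:\Co\to\mathbb{R}$ be linear, with $T(g)\le a\|g\|_\infty$ for all non-negative $g\in\Co_c(U)$, where $a\ge0$. Let $\zeta\in\Co_c(U)$ with $0\le\zeta\le1$. Then $|T(g)|\le(2a+|T(\zeta)|)\|g\|_\infty$ for all $g\in\Co$ supported in $\{\zeta=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $h(t)=\Gamma(g+t(f-g))(A)^{1/p}$ is convex, and
$$pD(f,g)(A)=(h^p)'(1)-(h^p)'(0)\ge0.$$
If equality holds, then $h^p$ is affine on $[0,1]$. Since $h$ is convex and $p>1$, $h$ is then constant on $[0,1]$. Clarkson's inequality for $\Gamma(\cdot)(A)$ gives $\Gamma(f-g)(A)=0$.

(b) For a polynomial $P$ the formula follows from \ref{G3}. Taking $f=P(\mathbf g)$ and using \ref{G1}, we get
$$\E(P(\mathbf g))^{1/p}\le\sum_j\|\partial_jP(\mathbf g)\|_\infty\E(g_j)^{1/p}.$$
Now approximate $\Psi$ by polynomials in $C^1$ on a box containing the range of $\mathbf g$, and use that $\E$ is closed.

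(c) If $\|g\|_\infty\le1$, then $0\le\zeta\pm g\le2$. Hence $\pm T(g)=T(\zeta\pm g)-T(\zeta)\le2a+|T(\zeta)|$.
\end{proof}

Let $u_{(1)}\ge\dots\ge u_{(N)}$ be the pointwise decreasing rearrangement of $u_1,\dots,u_N$. These functions are built from the $u_i$ by taking maxima and minima, so they belong to $\Co$. Firstly, we bound the flux of the highest sheets from one side.

\begin{lemma}\label{lem_top}
Assume (\ref{eq_hyp}). For $1\le k\le N$ and non-negative $g\in\Co_c(U)$,
$$\sum_{j=1}^k\E(u_{(j)};g)\le\Lambda\|g\|_\infty.$$
\end{lemma}

\begin{proof}
For $k=N$, take $\phi_i=g$ for all $i$. Let $k<N$ and $\sigma(t)=(1+e^{-t})^{-1}$. For $t\in\mathbb{R}^N$, let $b(t)$ be the unique solution of $\sum_i\sigma(t_i-b(t))=k$, and let $\theta_i(t)=\sigma(t_i-b(t))\in(0,1)$. These functions are smooth. Permuting the $t_i$ permutes the $\theta_i$, and $\theta_i(t)=\theta_j(t)$ whenever $t_i=t_j$. With $a_i=\sigma'(t_i-b(t))>0$ and $a=\sum_ia_i$, we have
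$$\partial_j\theta_i=a_i\delta_{ij}-\frac{a_ia_j}{a}.$$

Let $\theta_i^\varepsilon=\theta_i(u_1/\varepsilon,\dots,u_N/\varepsilon)$. By Lemma \ref{lem_calc},
$$\sum_i\Gamma(u_i;\theta_i^\varepsilon)=\frac1\varepsilon\sum_{i,j}\frac{a_ia_j}{a}\Gamma(u_i;u_i-u_j)=\frac1{2\varepsilon}\sum_{i,j}\frac{a_ia_j}{a}D(u_i,u_j)\ge0.$$
The functions $\phi_i=g\theta_i^\varepsilon$ are admissible in (\ref{eq_hyp}). By the Leibniz rule,
\begin{equation}\label{eq_top}
\sum_i\int\theta_i^\varepsilon\dd\Gamma(u_i;g)\le\Lambda\|g\|_\infty.
\end{equation}

Let $s_l^\varepsilon=\sum_{j\le l}\theta_j(u_{(1)}/\varepsilon,\dots,u_{(N)}/\varepsilon)$, so that $s^\varepsilon_N=k$. Partition $X$ into finitely many Borel sets on each of which one permutation orders the $u_i$. By \ref{G2} and summation by parts,
\begin{equation}\label{eq_abel}
\sum_i\theta_i^\varepsilon\Gamma(u_i;g)=\sum_{l=1}^{N-1}s_l^\varepsilon\big(\Gamma(u_{(l)};g)-\Gamma(u_{(l+1)};g)\big)+k\Gamma(u_{(N)};g).
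\end{equation}
By \ref{G2} again, the $l$-th difference is carried by $\{u_{(l)}>u_{(l+1)}\}$.

We claim that $s_l^\varepsilon\to\min\{l,k\}$ at each point of this set as $\varepsilon\downarrow0$. Indeed, the gap between the $l$-th and the $(l+1)$-th argument tends to infinity. So every sequence $\varepsilon\downarrow0$ has a subsequence along which either the first $l$ weights tend to $1$, or the last $N-l$ weights tend to $0$. In the first case $s_l^\varepsilon\to l$ and $l\le k$. In the second case $s_l^\varepsilon\to k$ and $k\le l$.

By dominated convergence in (\ref{eq_abel}), the left side of (\ref{eq_top}) tends to $\sum_{j\le k}\E(u_{(j)};g)$.
\end{proof}

Secondly, we treat a function which switches between two ordered sheets.

\begin{lemma}\label{lem_select}
Let $f_0,f_1,f\in\Co$ satisfy $f_0\le f_1$ and $f(x)\in\{f_0(x),f_1(x)\}$ for all $x$. Let $V$ be open, and assume that $|\E(f_1;\phi)-\E(f_0;\phi)|\le a\|\phi\|_\infty$ for all $\phi\in\Co_c(V)$. Then
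$$\E(f;g)-\E(f_0;g)\le a\|g\|_\infty\quad\text{for all non-negative }g\in\Co_c(V).$$
\end{lemma}

\begin{proof}
Let $\theta=\min\{(f-f_0)/\varepsilon,1\}$. On $\{0<\theta<1\}$ we have $\theta=(f_1-f_0)/\varepsilon$. By \ref{G2},
$$\Gamma(f_1;\theta)-\Gamma(f_0;\theta)=\varepsilon^{-1}1_{\{0<\theta<1\}}D(f_1,f_0)\ge0.$$
Testing with $g\theta$, we obtain
$$\int\theta\dd\big(\Gamma(f_1;g)-\Gamma(f_0;g)\big)\le a\|g\|_\infty.$$
As $\varepsilon\downarrow0$, $\theta$ tends to $1_{\{f>f_0\}}$. We have $f=f_1$ on this set and $f=f_0$ off it. So the left side tends to $\E(f;g)-\E(f_0;g)$, by \ref{G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Kato}]
Let $\Lambda'=\Lambda+\sum_j\E(u_j)^{1/p'}$. Take an open set $V$ with $Z\subseteq V\subseteq\overline V\subseteq U$. By regularity, there are $\zeta_1\in\Co_c(U)$ and $\zeta_2\in\Co_c(V)$, with values in $[0,1]$, such that $\zeta_1=1$ on $\overline V$ and $\zeta_2=1$ on $Z$.

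If $f\in\Co$ agrees at each point with one of the $u_j$, then $\E(f)\le\sum_j\E(u_j)$ by \ref{G2}. Hence $|\E(f;\zeta_1)|+|\E(f;\zeta_2)|\le C\Lambda'$ for all such $f$.

Apply Lemma \ref{lem_top} and Lemma \ref{lem_calc}(c) to $T=\sum_{j\le k}\E(u_{(j)};\cdot)$, and take differences in $k$. This gives
\begin{equation}\label{eq_sheet}
|\E(u_{(k)};\phi)|\le C\Lambda'\|\phi\|_\infty\quad\text{for all }\phi\in\Co_c(V),\ 1\le k\le N.
\end{equation}

Fix $i$, and let $h_k=\max\{\min\{u_i,u_{(k)}\},u_{(k+1)}\}$ for $1\le k<N$. On $\{u_i=u_{(l)}\}$, we have $h_k=u_{(k)}$ for $k\ge l$, and $h_k=u_{(k+1)}$ for $k<l$. By \ref{G2} and telescoping on each of these sets,
$$\E(u_i;g)=\E(u_{(N)};g)+\sum_{k=1}^{N-1}\big(\E(h_k;g)-\E(u_{(k+1)};g)\big).$$
By (\ref{eq_sheet}), Lemma \ref{lem_select} applies with $f_0=u_{(k+1)}$, $f_1=u_{(k)}$ and $f=h_k$. Together with Lemma \ref{lem_calc}(c), it bounds the absolute value of each term of the sum by $C\Lambda'\|g\|_\infty$ when $g$ is supported in $Z$. The first term is bounded by (\ref{eq_sheet}).
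\end{proof}

\section{Proof of Theorem \ref{thm_GG}}\label{sec_GG}

Let $z$ be a corner of a level $n$ cell, and let $I(z)$ be the set of $v\in S^n$ with $z\in K_v$. Then $\#I(z)\le2^d$. Every cell contains the corners of its cube. So the ball $B(z,L^{-n})$ in $K$ meets no level $n$ cell other than those in $I(z)$. Define the folding map
$$\varphi(x)=\big(L^n|x_1-z_1|,\dots,L^n|x_d-z_d|\big).$$
For $v\in I(z)$, it maps $K_v$ bijectively onto $K$. The inverse $\Phi_v:K\to K_v$ is the composition of $F_v$ with an isometry of the cube. Let $U=\{y\in K:|y|<1\}$.

\begin{lemma}\label{lem_fold}
Assume that $-\Delta_pu=\mu$ in $B(z,L^{-n})$. Then the functions $u_v=u\circ\Phi_v$, $v\in I(z)$, satisfy (\ref{eq_hyp}) in $U$, with $\Lambda=\rho^{-n}|\mu|(B(z,L^{-n}))$.
\end{lemma}

\begin{proof}
Let $(\phi_v)$ be admissible in (\ref{eq_hyp}). Set $\phi=\phi_v\circ\varphi$ on $K_v$ for $v\in I(z)$, and $\phi=0$ on the other cells. Let $x\in K_v\cap K_{v'}$ with $v,v'\in I(z)$, and let $y=\varphi(x)$. Then $u_v(y)=u(x)=u_{v'}(y)$, so $\phi_v(y)=\phi_{v'}(y)$.

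Hence $\phi$ is well defined and continuous, with compact support in $B(z,L^{-n})$. By \ref{E1}, $\phi\in\Co$ and
$$\rho^n\sum_{v\in I(z)}\E(u_v;\phi_v)=\E(u;\phi)=\int\phi\dd\mu,$$
which gives (\ref{eq_hyp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_GG}]
The sets $U_q=\{y\in K:|y-q|<1\}$, $q\in\{0,1\}^d$, form an open cover of $K$. Fix a partition of unity $\chi_q\in\Co_c(U_q)$ with $0\le\chi_q\le1$. For each $q$, apply Lemma \ref{lem_fold} and Theorem \ref{thm_Kato} at the corner $z=F_w(q)$, noting that $B(z,L^{-n})\subseteq K_w^*$. This bounds $\E(u\circ F_w;\chi_qg)$ for $g\in\Co$. Summing over $q$, we obtain
\begin{equation}\label{eq_cell}
\rho^n|\E(u\circ F_w;g)|\le C\big(|\mu|(K_w^*)+\rho^ne_w(u)^{p-1}\big)\|g\|_\infty\quad\text{for all }g\in\Co.
\end{equation}

Since $\Co$ is dense in $C(K)$, there is a unique finite signed measure $\lambda_w$ on $K_w$ such that $\E_w(u;\phi)=\int\phi\dd\lambda_w$ for all $\phi\in\Co$. The set $K_w\setminus\partial K_w$ is open in $K$, and $\E_w(u;\phi)=\E(u;\phi)$ for $\phi$ supported in it. Hence $\lambda_w=\mu$ on this set. So (i) holds with $\partial_wu=\lambda_w|_{\partial K_w}$.

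For (ii), let $O$ be the complement of the union of those level $n$ cells for which $K_w^*\not\subseteq\Omega$. Then $O$ is open and $A\subseteq O\subseteq\Omega$. For $\phi\in\Co_c(O)$, we have $\sum_w\E_w(u;\phi)=\int\phi\dd\mu$, and only cells with $K_w^*\subseteq\Omega$ contribute. Hence $\sum_w\lambda_w=\mu$ on $O$. Since $A\cap K_w\subseteq\partial K_w$ for each $w$, this gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm_plane}}\label{sec_plane}

In this section $d=2$. Recall that $K$ is a Peano continuum, so its connected open subsets are arcwise connected. For positive $f\in\Co$, \ref{G3} gives
$$\int\phi\dd\Gamma(f)=\E(f;f\phi)-(p')^{1-p}\E(f^{p'};\phi).$$
Hence $\Gamma$ inherits the symmetries in \ref{E1}, and $\Gamma(f)=\sum_{w\in S^n}\Gamma_w(f)$ for all $f\in\Co$.

Firstly, we record a maximum principle and a way to find chains of cells along which a function varies little.

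\begin{lemma}\label{lem_max}
Let $O\subsetneq K$ be open, and let $f,g\in\Co$ satisfy $\E(f;\phi)=\E(g;\phi)$ for all $\phi\in\Co_c(O)$. Then for any $c\in\mathbb{R}$, no component of $\{f-g>c\}$ or of $\{f-g<c\}$ has its closure in $O$.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a component of $\{f-g>c\}$. The set $P\cap\{f-g\ge c+\varepsilon\}$ is compact. So $h=(f-g-c-\varepsilon)_+1_P$ is the product of $(f-g-c-\varepsilon)_+$ with a cutoff function, and $h\in\Co_c(O)$. Testing with $h$ gives $D(f,g)(\{h>0\})=0$.

By Lemma \ref{lem_calc}(a), $\E(h)=0$. By \ref{E2}, $h$ is constant, hence zero. This is false for small $\varepsilon$. The other case is symmetric.
\end{proof}

For $a\in\{0,1-L^{-1},1-L^{-2}\}$, all $L^2$ level $2$ squares of the row $[0,1]\times[a,a+L^{-2}]$ are present in the carpet. The same holds for the transposed columns. A \emph{beam} is a union of consecutive level $2$ cells of one of these rows or columns. A \emph{chain} is a path $\gamma=(v_0,\dots,v_l)$ in some $G_k$. We write $f_v$ for the mean of $f$ over $K_v$, and
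$$\mathrm{var}_\gamma f=\sum_{i=1}^l|f_{v_i}-f_{v_{i-1}}|.$$

\begin{lemma}\label{lem_beam}
Let $B$ be a beam, $O\supseteq B$ open, and $f^1,\dots,f^N\in\Co$ with $N\le4$. For all large $k$ there is a chain $\gamma$ of level $k$ cells in $B$, joining the two ends of $B$, such that
$$\sum_i\mathrm{var}_\gamma f^i\le C\Big(\sum_i\Gamma(f^i)(O)\Big)^{1/p}.$$
\end{lemma}

\begin{proof}
Assume that $B$ is horizontal. Give each edge $vv'$ in $B$ the length $\ell(vv')=\sum_i|f^i_v-f^i_{v'}|$. By \ref{E2} and bounded overlap,
$$\sum_{vv'}\ell(vv')^p\le C\rho^{-k}\sum_i\Gamma(f^i)(O)\quad\text{for large }k.$$
Let $T$ be the $\ell$-distance between the ends of $B$. We may assume $T>0$. Let $g$ be the $\ell$-distance from the left end, divided by $T$ and truncated at $1$.

Extend $g$ by $0$ and $1$ to the rest of the row. Then extend it to $G_k$ by folding the second coordinate onto this row. Each edge of the row has at most $L^2$ preimages. So \ref{E3} gives $c\rho^{-k}\le L^2T^{-p}\sum\ell(vv')^p$, and the bound on $T$ follows.
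\end{proof}

Secondly, we show that both oscillation and flux decay geometrically. Let $u$ be harmonic in an open set $\Omega$, and let $c\in\mathbb{R}$. For non-negative $\phi\in\Co_c(\Omega)$, test the equation with $\phi\min\{(u-c)_+/\varepsilon,1\}$. As in Lemma \ref{lem_select}, we get $\E((u-c)_+;\phi)\le0$. Hence there is a positive Radon measure $\sigma_c$ on $\Omega$ such that
\begin{equation}\label{eq_riesz}
\E((u-c)_+;\phi)=\E((c-u)_+;\phi)=-\int\phi\dd\sigma_c\quad\text{for all }\phi\in\Co_c(\Omega).
\end{equation}
The two energies agree because their difference is $\E(u;\phi)=0$.

The next proof follows the usual route to the Harnack inequality through a logarithmic estimate, see for instance \cite{MS25}, while keeping track of $\sigma_c$.

\begin{lemma}\label{lem_osc}
There are $C>0$ and $\kappa\in(0,1)$ with the following property. Let $z$ be a corner of a level $n$ cell, $B=B(z,L^{-n})$ and $B'=\frac35B$. Let $u$ be harmonic in $B$, and let $c\in u(B')$. Then
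\begin{align}
&\osc_{B'}u\le C\Big(\sum_{v\in I(z)}\E(u\circ F_v)\Big)^{1/p},\qquad\osc_{B'}u\le\kappa\osc_Bu,\label{eq_o1}\\
&\Gamma(u)(B')\le C\rho^n(\osc_Bu)^p,\qquad\sigma_c(B')\le C\rho^n(\osc_Bu)^{p-1},\label{eq_o2}\\
&\rho^n(\osc_{B'}u)^{p-1}\le C\sigma_c(B\setminus B').\label{eq_o3}
\end{align}
\end{lemma}

\begin{proof}
All cutoff functions below are obtained by composing fixed functions in $\Co_c(U)$ with the folding map $\varphi$ of Section \ref{sec_GG}. Their energies are therefore at most $C\rho^n$.

Test the equation with $\zeta^p(u-c)$, where $\zeta=1$ on $\frac45B$. This gives $\Gamma(u)(\frac45B)\le C\rho^n(\osc_Bu)^p$. Next use (\ref{eq_riesz}) with a cutoff function for $B'\subseteq\frac45B$, together with \ref{G1}. This proves (\ref{eq_o2}).

Let $a=1-L^{-1}\ge\frac23$ and $b=a+L^{-2}<1$. Let $O$ be a fixed neighborhood of $\{a\le|y|\le b\}$ in $K$, with closure in $\{\frac35<|y|<1\}$. Let $\widetilde O=B\cap\varphi^{-1}(O)$.

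Given $h\in\Co$, apply Lemma \ref{lem_beam} to the functions $h\circ\Phi_v$, $v\in I(z)$, on the beams in $[0,b]\times[a,b]$ and $[a,b]\times[0,b]$. The two chains cross the square $[a,b]^2$ in different directions, so they meet. Their union separates $\{|y|<\frac35\}$ from $\{|y|>b\}$. Let $Y_k\subseteq B$ be the union of the images of all their cells under the maps $\Phi_v$.

By non-diagonality, the cells in $I(z)$ are connected through shared sides. The images of the chains meet on these sides. As $h$ is uniformly continuous,
\begin{equation}\label{eq_ring}
\varlimsup_{k\to+\infty}\osc_{Y_k}h\le C\big(\rho^{-n}\Gamma(h)(\widetilde O)\big)^{1/p}.
\end{equation}
Every path from $B'$ to $\{|x-z|>bL^{-n}\}$ meets $Y_k$. By Lemma \ref{lem_max} with $g=0$,
\begin{equation}\label{eq_trap}
\min_{Y_k}u\le u\le\max_{Y_k}u\quad\text{in }B'.
\end{equation}
Taking $h=u$ gives the first inequality in (\ref{eq_o1}).

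Now let $t\in\mathbb{R}$, and let $f$ be $(u-t)_+$ or $(t-u)_+$. Let $\varepsilon>0$ satisfy $\varepsilon^{p-1}\ge\rho^{-n}\sigma_t(B\setminus B')$. Let $\zeta$ be a cutoff function supported in $B\setminus B'$ and equal to $1$ on $\widetilde O$. Testing (\ref{eq_riesz}) with $\zeta^p(f+\varepsilon)^{1-p}$, we get
$$(p-1)\int\frac{\zeta^p\dd\Gamma(f)}{(f+\varepsilon)^p}\le p\int\frac{\zeta^{p-1}\dd\Gamma(f;\zeta)}{(f+\varepsilon)^{p-1}}+\rho^n.$$
By H\"older's and Young's inequalities, $h=\log(f+\varepsilon)$ satisfies $\Gamma(h)(\widetilde O)\le C\rho^n$. For the corresponding sets $Y_k$ and large $k$, (\ref{eq_ring}) gives
\begin{equation}\label{eq_harnack}
\max_{Y_k}(f+\varepsilon)\le C\min_{Y_k}(f+\varepsilon).
\end{equation}

If $t=\inf_Bu$, then $\sigma_t=0$, so $\varepsilon$ is arbitrary. By (\ref{eq_trap}) and (\ref{eq_harnack}),
$$\sup_{B'}u-t\le C\big(\inf_{B'}u-t\big).$$
This gives the second inequality in (\ref{eq_o1}).

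If $t=c$, then $\min_{Y_k}f=0$ by (\ref{eq_trap}). Hence $\sup_{B'}f\le C\varepsilon$ for both choices of $f$, which gives (\ref{eq_o3}).
\end{proof}

\begin{lemma}\label{lem_decay}
Let $u$ be harmonic in $K_w^*$. There are $C_u>0$ and $\tau\in(0,1)$ such that for every cell $K_v\subseteq K_w$ of level $j$,
\begin{equation}\label{eq_decay}
\osc_{K_v}u\le Ce_v(u),\qquad e_v(u)+\rho^je_v(u)^{p-1}\le C_u\tau^j.
\end{equation}
\end{lemma}

\begin{proof}
The connected set $K_v$ is covered by the four balls $B'$ at its corners. So the first inequality follows from (\ref{eq_o1}).

Fix $x\in K_w$, and write $B_j=B(x,L^{-j})$, $o_j=\osc_{B_j}u$ and $s_j=\sigma_{u(x)}(B_j)$. For each $j$ there is a level $j$ corner $z$ with $|x-z|\le\frac12L^{-j}$. Its balls satisfy $B_{j+3}\subseteq B'\subseteq B\subseteq B_{j-1}$. For all large $j$, uniformly in $x$, Lemma \ref{lem_osc} gives $o_{j+3}\le\kappa o_{j-1}$ and
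$$s_{j+7}\le C\rho^jo_{j+3}^{p-1}\le C(s_{j-1}-s_{j+3})\le C(s_{j-1}-s_{j+7}).$$
Hence $s_{j+7}\le\frac{C}{C+1}s_{j-1}$. The initial values are bounded uniformly in $x$, by (\ref{eq_o2}). So $o_j$ and $s_j$ decay geometrically, and by the middle inequality so does $\rho^jo_j^{p-1}$.

Finally, if $x\in K_v$, then every level $j$ cell meeting $K_v$ lies in $B_{j-1}$. By (\ref{eq_o2}), $e_v(u)\le Co_{j-5}$ for large $j$.
\end{proof}

Thirdly, we bound the variation along a side. We count sign changes by means of the maximum principle, a classical planar argument, see \cite{AM94}. It is applied to the sum of $u$ and its mirror image. This sum is not harmonic, but it satisfies Lemma \ref{lem_max}.

\begin{lemma}\label{lem_BV}
Let $u$ be harmonic in $K_v^*$. Let $J$ be the open segment obtained from a side of $Q_v$ by removing the fraction $L^{-2}$ of its length at each end. Then the variation of $u$ on $J$ is at most $Ce_v(u)$.
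\end{lemma}

\begin{proof}
Identify $K_v$ with $K$ by a similarity which takes the given side to the bottom side, and let $f$ be the function corresponding to $u$. If the side is shared with another cell of the same level, let $g$ correspond to $u$ on that cell, reflected across the side. Otherwise let $g=f$.

Let $O=K\cap((0,1)\times[0,1))$. Testing the equation with the even extension of $\phi$, or with $\phi$ alone in the second case, we get $\E(f;\phi)=\E(-g;\phi)$ for all $\phi\in\Co_c(O)$. Let $h=f+g$. Then $h=2f$ on the bottom side, and $\E(h)^{1/p}\le2e_v(u)$.

Apply Lemma \ref{lem_beam} to the leftmost column, the top row and the rightmost column, and concatenate parts of the three chains. For large $k$ we get a chain $\gamma_k$ with $\mathrm{var}_{\gamma_k}h\le Ce_v(u)$. It starts on the bottom side to the left of $J$, and ends on the bottom side to the right of $J$. Let $\eta_k:[0,1]\to K$ be a path which runs through its cells in order, with both endpoints on the bottom side.

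Fix points $y_0<\dots<y_N$ in $J$. Let $n(c)$ be the number of sign changes of the sequence $h(y_i)-c$. Let $n_k(c)$ be the number of sign changes of the cell means of $h-c$ along $\gamma_k$. We claim that
\begin{equation}\label{eq_sign}
n(c)\le\varliminf_{k\to+\infty}n_k(c)\quad\text{if }c\notin\{h(y_0),\dots,h(y_N)\}.
\end{equation}

Choose $x_0<\dots<x_{n(c)}$ among the $y_i$ so that the signs of $h(x_i)-c$ alternate. Apply Lemma \ref{lem_max} at a level strictly between $c$ and $h(x_i)$. It shows that the component of $\{h\ne c\}$ containing $x_i$ meets $K\setminus O$. So there is an arc $\alpha_i$ from $x_i$ to one of the other three sides, on which $h-c$ has constant sign. In particular $\alpha_i\cap\alpha_{i+1}=\emptyset$.

Two paths in a square must meet if their endpoints interlace on its boundary. Hence $\eta_k(t_0)\in\alpha_0$ for some $t_0$. Suppose that $\eta_k(t_i)\in\alpha_i$. Follow $\alpha_i$ from $x_i$ to $\eta_k(t_i)$, and then $\eta_k$ to its end. This path must meet $\alpha_{i+1}$, and it cannot do so along $\alpha_i$. So $\eta_k(t_{i+1})\in\alpha_{i+1}$ for some $t_{i+1}>t_i$.

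The arcs do not depend on $k$, and $|h-c|$ is bounded away from zero on them. For large $k$, the mean of $h-c$ over the cell visited at time $t_i$ therefore has the sign of $h(x_i)-c$. This proves (\ref{eq_sign}).

By Fatou's lemma,
$$\sum_i|h(y_i)-h(y_{i-1})|=\int_{\mathbb{R}}n(c)\dd c\le\varliminf_{k\to+\infty}\int_{\mathbb{R}}n_k(c)\dd c=\varliminf_{k\to+\infty}\mathrm{var}_{\gamma_k}h\le Ce_v(u),$$
and the points $y_i$ were arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
Let $n$ be the level of $w$.

(i) Fix a side of $Q_w$. For each $j\ge n$, consider the level $j$ cells in $K_w$ at its two ends. Their segments $J$ on this side, for all $j$, together cover the open side. By Lemmas \ref{lem_BV} and \ref{lem_decay} and the continuity of $u$, the variation on the side is at most $CC_u\sum_{j\ge n}\tau^j<+\infty$.

(ii) Let $K_v\subseteq K_w$ be a cell of level $j$. Since $\mu=0$, we have $\E_v(u;\phi)=\int\phi\dd\partial_vu$ for all $\phi\in\Co$. Taking $\phi=1$, and using \ref{E1}, (\ref{eq_TV}) and (\ref{eq_decay}), we obtain
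\begin{equation}\label{eq_flux}
\partial_vu(K)=0,\qquad\partial_vu=\sum_{s\in S}\partial_{vs}u,\qquad\|\partial_vu\|\le CC_u\tau^j.
\end{equation}
Each point lies in at most four cells of a given level, so these measures have no atoms. Thus $\partial_vu$ is carried by the sides which $K_v$ shares with other cells of the same level. By the matching condition, the measures of two adjacent cells in $K_w$ are opposite on their common side.

Consider the full level $j$ grid in the square $Q_w$. To the counterclockwise boundary of each square $Q_v$ that is present, assign $\partial_vu$. To the boundary of each deleted square, assign zero. By the previous paragraph, this defines a non-atomic measure on each oriented grid edge, which changes sign with the orientation and has integral zero around every square.

This measure is therefore the differential of a unique continuous function $u_j^*$ on the grid which vanishes at the lower left corner of $Q_w$. By (\ref{eq_flux}), $u_{j+1}^*$ extends $u_j^*$, and its oscillation in each level $j$ square is at most $CC_u\tau^j$. So these functions have a common H\"older continuous extension $u^*$ to $Q_w$. By construction, it is constant on deleted squares.

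(iii) By (i) and (ii), $\Pi|_{\partial Q_w}$ is a closed rectifiable curve. Let $g\in C_c^\infty(\mathbb{R}^2)$, and let $G$ be a smooth function with $\partial_1G=g$.

For each level $j$ cell $K_v\subseteq K_w$, choose $x_v\in K_v$, and write $\Pi(x_v)=(a_v,b_v)$. Let $\delta_j$ be the largest diameter of the sets $\Pi(K_v)$. Then $\delta_j\to0$, and on $\partial Q_v$ we have
$$G(u,u^*)=G(a_v,u^*)+g(a_v,b_v)(u-a_v)+O\big(\delta_j\osc_{K_v}u\big).$$
Integrate this against $\mathrm{d}u^*=\partial_vu$. The first term gives zero, since $u^*$ is continuous and of bounded variation on a closed curve. By the Gauss--Green formula with $\phi=u-a_v$, the second term gives $g(a_v,b_v)\Gamma_v(u)(K_v)$. By (\ref{eq_TV}) and (\ref{eq_decay}), the sum of the errors is at most
$$C\delta_j\sum_v\big(\osc_{K_v}u\big)\|\partial_vu\|\le C\delta_j\rho^j\sum_ve_v(u)^p\le C\delta_j\E(u)\to0.$$

We have $\sum_v\partial_vu=\partial_wu$ and $\sum_v\Gamma_v(u)=\Gamma_w(u)$. Summing over $v$ and letting $j\to+\infty$, we get
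$$\oint_{\partial Q_w}G(u,u^*)\dd u^*=\int g\circ\Pi\dd\Gamma_w(u).$$
By Green's theorem for closed rectifiable curves \cite{CV15}, the left side equals
$$\int_{\mathbb{R}^2}g(y)\,\mathrm{wind}(\Pi|_{\partial Q_w},y)\dd y.$$
As $g$ was arbitrary, (iii) follows.
\end{proof}

\end{document}
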